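# Attracting Quadratic Solitons with Periodic Gain and Net Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that periodic gain can sustain quadratic solitons over unlimited distances even when both frequencies are lossy on average. We extend the guiding-center equations to maps with a finite phase mismatch and a finite second-harmonic loss per period. Under explicit conditions, the unaveraged equations have an exactly periodic soliton that attracts nearby beams exponentially. The conditions are verified for a square gain map, and no spectral hypothesis is needed.

---

Quadratic solitons form by the mutual trapping of a fundamental frequency (FF) wave and its second harmonic (SH).$^1$ Building on the guiding-center theory of fiber solitons,$^2$ Torner, Torres and Bang$^3$ averaged the equations of second-harmonic generation over a rapidly varying periodic gain. They recovered the uniform equations with a renormalized coupling, and their simulations showed robust soliton formation. Averaging has also been applied to modulated nonlinearity and mismatch.$^4$ It can be carried to exponential accuracy for analytic data,$^5$ but it does not decide the ultimate fate of a soliton, because a periodic map resonates with radiation.$^6$ Stable dissipative quadratic solitons have been found numerically with spectral filtering, localized gain or cavity pumping.$^7$ For Kerr media, stability has been analyzed in autonomous models with prescribed nonlinear gain and loss,$^8$ and Floquet spectra have been computed for lumped laser models.$^9$

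In this Letter we show that the model of Ref. 3, with no term added, has exact solitons that propagate forever and are asymptotically stable. They exist when the mean gain is negative at both frequencies, in which case every solution of the averaged equations of Ref. 3 decays. Conversion to the SH and back produces an intensity-dependent gain, as in Stankov's nonlinear mirror,$^{10}$ and we show that the map can also saturate this gain. To our knowledge, this is the first proof of robustness at all distances for quadratic solitons with periodic gain.

For type I interaction in one transverse dimension, the equations of Ref. 3 with $\alpha_1=-1$, $d=-\alpha_2$ and $x=\sqrt2\,s$ read

$$i\partial_\xi A_1+\partial_x^2A_1+A_1^*A_2=i\Gamma_1A_1,\qquad i\partial_\xi A_2+d\,\partial_x^2A_2-\beta A_2+A_1^2=i\Gamma_2A_2. \tag{1}$$

Spatial solitons correspond to $d=1/2$. Let $L\ll1$ be the period of the map and $\theta=\xi/L$. We take

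$$\Gamma_1=-\gamma L+\frac{R_1(\theta)}{L},\qquad \Gamma_2=-\frac{\sigma}{L}+\frac{R_2(\theta)}{L},\qquad \beta=\frac{\beta_0}{L}+\beta_1, \tag{2}$$

where $\gamma,\sigma>0$ and the $R_j$ are real, bounded and 1-periodic with zero mean. As in Ref. 3, we remove the periodic gain by setting $A_1=L^{-1/2}e^{\rho_1}u$ and $A_2=e^{\rho_2}v$, with $\rho_j=\int_0^\theta R_j$. This gives

$$u_\xi=iu_{xx}-\gamma Lu+ia\,u^*v,\qquad v_\xi=id\,v_{xx}-i\beta_1v-L^{-1}(zv-ib\,u^2), \tag{3}$$

where $a=e^{\rho_2}$, $b=e^{2\rho_1-\rho_2}$ and $z=\sigma+i\beta_0$.

Write $\langle\cdot\rangle$ for the average over $\theta$, and let $K=(\partial_\theta+z)^{-1}$ act on periodic functions. Define

$$h=iKb,\qquad \nu=\langle ah\rangle,\qquad p=\operatorname{Re}\langle aKh\rangle,\qquad q=2\operatorname{Im}\langle aK(bg)\rangle, \tag{4}$$

where $g'=ah-\nu$ and $\langle g\rangle=0$. Suppose that $\nu$ is real and positive. Substituting $u=U+iLg|U|^2U+\dots$ and $v=hU^2+\dots$ in (3) and averaging gives, formally, the guiding-center equation

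$$\begin{aligned}U_\xi={}&iU_{xx}+i\nu|U|^2U-\gamma LU+L\big(\langle ahg^*\rangle-2i\langle aK(bg)\rangle\big)|U|^4U\\&+L\langle aKh\rangle\,U^*\big[\beta_1U^2+2UU_{xx}-d(U^2)_{xx}+2\nu|U|^2U^2\big].\end{aligned} \tag{5}$$

At $L=0$ it has the solitons $e^{i\omega\xi}Q$, with $Q=(2\omega/\nu)^{1/2}\operatorname{sech}(\sqrt\omega\,x)$. Their power is stationary at order $L$ when $\gamma$ equals

$$\gamma_0(\omega)=\kappa_1\omega-\kappa_2\omega^2,\qquad \kappa_1=\frac{4p\beta_1}{3\nu},\qquad \kappa_2=-\frac{8\,[(5+2d)\nu p+4q]}{15\nu^2}. \tag{6}$$

The derivative terms in (5) can be antidiffusive, so our proofs work directly with (3). Let $\|\cdot\|_n$ be the $H^n(\mathbb R)$ norm of a field or a pair of fields, and let $\Lambda=\operatorname{diag}(1,2)$. Our central result is the following.

**Theorem.** *Assume that $\nu$ is real and that*

$$\nu>0,\qquad \kappa_1>0,\qquad \kappa_2>0,\qquad 0<\gamma<\kappa_1^2/(4\kappa_2). \tag{7}$$

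*Let $\omega_*$ be the larger root of $\gamma_0(\omega)=\gamma$, put $\lambda=-4\omega_*\gamma_0'(\omega_*)>0$, and fix $0<\chi<\min(\gamma,\lambda)$. For all sufficiently small $L$:*

*(a) Equations (3) have an exact solution $e^{i\Lambda\Omega\xi}\Psi(\xi,x)$, where $\Psi$ is even in $x$ and $L$-periodic in $\xi$. One has $\Omega=\omega_*+O(L)$ and $\sup_\xi\|\Psi-(Q,hQ^2)\|_4=O(L)$, with $Q$ taken at $\omega_*$.*

*(b) Let $d=1/2$. There are $\delta_L,C_L>0$ such that every input with $\delta:=\|(u,v)(0)-\Psi(0)\|_3\le\delta_L$ generates a global solution, and for all $\xi\ge0$*

$$\inf_{\alpha,k,x_0}\big\|(u,v)(\xi)-e^{i\Lambda(\alpha+kx)}\Psi(\xi,x-x_0)\big\|_3\le C_L\,\delta\,e^{-\chi L\xi}. \tag{8}$$

*For any other real $d$, the same holds for even inputs, with $k=x_0=0$.*

To show that the conditions can be met, consider the square map of Ref. 3. Here $R_j=G_jL\,H(\theta)$, with $H=-1$ on $(0,\frac12)$ and $H=1$ on $(\frac12,1)$. Put $G_2L=\pi^2\epsilon s_a$ and $(2G_1-G_2)L=\pi^2\epsilon s_b$, where $s_as_b<0$ and $\epsilon>0$ is small and independent of $L$. Then $a$ and $b$ are even and equal to $1+O(\epsilon)$. Their Fourier coefficients are real, with $a_{\pm1}=\epsilon s_a+O(\epsilon^2)$ and $b_{\pm1}=\epsilon s_b+O(\epsilon^2)$. Choose $z=2\pi i+\epsilon\zeta$ with $\arg\zeta=\pi/4$. Then

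$$\frac{\operatorname{Im}\nu}{\sigma}=\sum_n\frac{a_nb_n}{\sigma^2+(\beta_0+2\pi n)^2}=\frac1{4\pi^2}+\frac{s_as_b}{|\zeta|^2}+O(\epsilon).$$

By the intermediate value theorem, this vanishes for some $|\zeta|=2\pi|s_as_b|^{1/2}+O(\epsilon)$. For that choice, $s_as_b/\zeta^2=i/(4\pi^2)+O(\epsilon)$.

The operator $K$ multiplies $e^{-2\pi i\theta}$ by $1/(\epsilon\zeta)$ and is uniformly bounded on the other harmonics. Hence, up to errors $O(\epsilon)$,

$$h=\frac1{2\pi}+\frac{is_b}{\zeta}e^{-2\pi i\theta},\qquad g=-\frac{s_b}{2\pi\zeta}e^{-2\pi i\theta},$$

$$\nu=\frac1{2\pi},\quad p=-\frac1{4\pi^2},\quad q=-\frac1{4\pi^3},\quad \kappa_1=-\frac{2\beta_1}{3\pi},\quad \kappa_2=\frac{4(13+2d)}{15\pi}. \tag{9}$$

Thus, for $d>-13/2$ and small $\epsilon$, (7) holds for every $\beta_1<0$ and an open interval of losses $\gamma$. The example includes $G_1=0$, for which the FF is absorbed everywhere in the structure.

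We now prove the Theorem. We construct an approximate soliton, show that the linearized flow around it decays, and then correct it to an exact one. The notation $\lesssim$ hides constants independent of $L$, and $(f_1,f_2)=\operatorname{Re}\int f_1f_2^*\,dx$.

Set $u=e^{i\omega\xi}\phi$, $v=e^{2i\omega\xi}\psi$ and $D=d\partial_x^2-\beta_1-2\omega$. Expand $\phi$, $\psi$ and $\gamma$ in powers of $L$, with coefficients $\phi_j(\theta,x)$, $\psi_j(\theta,x)$ and $\gamma_j$, periodic in $\theta$. With $\psi_{-1}=0$, equations (3) give

$$(\partial_\theta+z)\psi_j=iD\psi_{j-1}+ib\sum_{k+l=j}\phi_k\phi_l,$$

$$\partial_\theta\phi_{j+1}=i(\partial_x^2-\omega)\phi_j+ia\sum_{k+l=j}\phi_k^*\psi_l-\sum_{k+l=j-1}\gamma_k\phi_l. \tag{10}$$

Start with $\phi_0=Q$ and $\psi_0=hQ^2$, so that $\phi_1=m_1+igQ^3$, where $m_j=\langle\phi_j\rangle$. At each order $j\ge1$, the function $\phi_j-m_j$ is already known, and so is $\psi_j-2hQm_j$. The right side of (10) has zero mean precisely when $Bm_j-\gamma_{j-1}Q$ equals a known even Schwartz function. Here

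$$Bf=i\big[f_{xx}-\omega f+\nu Q^2(2f+f^*)\big]=L_-\operatorname{Im}f-iL_+\operatorname{Re}f,$$

with $L_\pm=\omega-\partial_x^2-(2\pm1)\nu Q^2$. On even Schwartz functions, $L_+$ is invertible and $L_-$ has kernel $\mathbb RQ$. Therefore $\gamma_{j-1}$ and $m_j\perp iQ$ are uniquely determined and smooth in $\omega$.

At first order, $\psi_1=2hQm_1+i(Kh)DQ^2-2K(bg)Q^4$. Since $\operatorname{Re}\langle ahg^*\rangle=\operatorname{Re}\langle g'g^*\rangle=0$, the solvability condition is

$$\gamma_0\int Q^2=p\,(\beta_1+2\omega)\int Q^4+pd\int[(Q^2)_x]^2+q\int Q^6 .$$

In order, the four integrals are $4\omega^{1/2}/\nu$, $16\omega^{3/2}/(3\nu^2)$, $64\omega^{5/2}/(15\nu^2)$ and $128\omega^{5/2}/(15\nu^3)$. This gives (6).

Truncate the series so that the residual $r$ and its derivative $r_\omega$ are $O(L^{10})$ in every Schwartz seminorm. Call the truncated field $\Phi=(\phi,\psi)$ and the truncated loss $\tilde\gamma(\omega,L)$. Because $\gamma_0'(\omega_*)\neq0$, we can fix $\omega=\omega_*+O(L)$ so that $\tilde\gamma=\gamma$.

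The linearization at $\Phi$ acts on $W=(w,y)$ as

$$\mathcal GW=\Big(i(\partial_x^2-\omega)w-\gamma Lw+ia(\psi w^*+\phi^*y),\ \ iDy-L^{-1}(zy-2ib\phi w)\Big).$$

Introduce $Z_0=i\Lambda\Phi$, $Z_1=\Phi_x$, $Z_2=ix\Lambda\Phi$ and $Y=\Phi_\omega$. We sign $r$ so that $\Phi_\xi+r$ equals the vector field at $\Phi$. Differentiation in $\omega$ gives

$$Y_\xi=\mathcal GY-Z_0-L\tilde\gamma_\omega(\phi,0)-r_\omega. \tag{11}$$

To remove the fast oscillations from $\mathcal G$, choose periodic functions $k_1,k_2,k_3$ with

$$k_1'-zk_1=-ia,\qquad k_2'=-2i(k_1b-\nu),\qquad k_3'=-i(ah-\nu).$$

The second equation is solvable because $b=-i(h'+zh)$, so that integration by parts gives $\langle k_1b\rangle=\nu$. Define the scalar field

$$\widehat W=w+L\,(k_1Qy+k_2Q^2w+k_3Q^2w^*).$$

If $W_\xi=\mathcal GW+f$, direct substitution gives

$$\partial_\xi\widehat W=(B-\gamma L)\widehat W+L\mathcal EW+\widehat f. \tag{12}$$

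Here $\mathcal E$ is a real-linear differential operator of second order, whose coefficients are bounded in the Schwartz class uniformly in $\xi$ and $L$.

We need two known properties of $B$. The first is due to Weinstein.$^{11}$ The generalized kernel of $B$ is spanned by $iQ$, $Q_x$, $ixQ$ and $Q_\omega$. It has the invariant complement $X=\{Q,iQ_x,xQ,iQ_\omega\}^\perp$, on which $(iBf,f)$ is conserved by $e^{\xi B}$ and equivalent to $\|f\|_1^2$. Let $\Pi$ be the projection onto the generalized kernel along $X$.

The second property is that $B$ has no eigenvalues on $X$. This follows from the identity$^{12}$

$$S^2L_+L_-=(\omega-\partial_x^2)^2S^2,\qquad S=\partial_x-Q_x/Q.$$

Indeed, a nonzero eigenvalue would give a decaying eigenfunction $f$ of $L_+L_-$ with nonzero eigenvalue. The identity forces $S^2f=0$, so $f\in\operatorname{span}(Q,xQ)$ and $L_+L_-f=0$, a contradiction.

Introduce the weighted norms $[f]_n=\|(1+x^2)^{-1/2}f\|_n$ and $\{f\}_n=\|(1+x^2)^{1/2}f\|_n$. The form $[f]_0^2$ is compact on $H^1$. By the RAGE theorem,$^{13}$ the time average of a compact operator along a unitary group without eigenvalues tends to zero in norm. Hence, for every $\eta>0$, there is $\tau$ such that

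$$\frac1\tau\int_0^\tau[e^{sB}f]_0^2\,ds\le\eta\|f\|_1^2,\qquad f\in X. \tag{13}$$

By scaling, $\tau$ can be chosen uniformly for $\omega$ near $\omega_*$.

The fields $\widehat Z_0,\widehat Z_1,\widehat Z_2,\widehat Y$ differ from $iQ,Q_x,ixQ,Q_\omega$ by $O(L)$. Every perturbation is therefore, uniquely and boundedly, a combination of the $Z_j$ plus $\mu Y+W$ with $\Pi\widehat W=0$. In view of (11), we study the reduced system

$$W_\xi=\mathcal GW-\sum_jc_jZ_j-\mu_\xi Y+L\tilde\gamma_\omega\,\mu\,(\phi,0)+f,\qquad \Pi\widehat W=0. \tag{14}$$

Applying $\Pi$ to (12) determines $c_j$ and $\mu_\xi$ as bounded linear functionals of $W$, $\mu$ and $f$. Thus (14) is well posed in $H^n$. For $f=0$, the relation $(Q_\omega,Q)=\|Q\|_0^2/(4\omega)$ gives

$$|c_j|+|\mu_\xi|\lesssim L([W]_0+|\mu|),\qquad \mu_\xi=-\lambda L\mu+O(L[W]_0+L^2|\mu|). \tag{15}$$

The key estimate is the following. *For fixed $n\ge3$ and $0<\chi<\min(\gamma,\lambda)$, and for small $L$, solutions of (14) with $f=0$ satisfy*

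$$\|W(\xi)\|_n+|\mu(\xi)|\lesssim L^{-1/2}e^{-\chi L(\xi-\xi_0)}\big(\|W(\xi_0)\|_n+|\mu(\xi_0)|\big),\qquad \xi\ge\xi_0. \tag{16}$$

Multiplying the solution by $e^{\chi L(\xi-\xi_0)}$ lowers the damping rates $\gamma L$, $\lambda L$ and $\sigma/L$ by $\chi L$. This leaves their signs and orders unchanged, and we use nothing else about them. It is therefore enough to prove (16) without the exponential. Below, integrals and suprema are over an arbitrary finite interval starting at $\xi_0$, and

$$E=\|W(\xi_0)\|_n^2+\mu(\xi_0)^2,\qquad I=\int[\widehat W]_0^2\,d\xi,\qquad M=\int\mu^2\,d\xi.$$

*(i) The SH follows the FF.* The $y$ equation has damping $\sigma/L$. By (15), its source has $H^k$ norm $\lesssim L^{-1}[w]_k+L(\|y\|_0+|\mu|)$. Duhamel's formula gives, for $0\le k\le n$,

$$\int\|y\|_k^2\lesssim LE+\int[w]_k^2+L^4M,\qquad \sup\|y\|_n^2\lesssim E+\sup(\|w\|_n^2+\mu^2). \tag{17}$$

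*(ii) High spatial frequencies leave the soliton.* The $w$ equation has the form

$$w_\xi=i(\partial_x^2-\omega)w-\gamma Lw+f_1,\qquad \{f_1\}_k\lesssim[w]_k+\|y\|_k+L|\mu|.$$

The local smoothing estimate$^{14}$ for this equation is

$$\int[\partial_x^nw]_0^2\lesssim\|w(\xi_0)\|_n^2+\int\{f_1\}_{n-1}^2 .$$

It is uniform in the damping. For the free part, damping only reduces the left side. For the source, apply Plancherel's theorem in $\xi$ and note that the kernel of $\partial_x(-\partial_x^2-s-i\gamma L)^{-1}$ has modulus at most $1/2$ for every real $s$.

Insert (17) and use the interpolation inequality $[w]_{n-1}\le t[w]_n+C_t[w]_0$ with $t$ small. This gives $\int[w]_n^2\lesssim E+\int[w]_0^2+L^2M$. Moreover, $[w]_0\lesssim[\widehat W]_0+L\|y\|_0$ and $\partial_\xi\|w\|_n^2\lesssim[w]_n\{f_1\}_n$. Using (17) again and absorbing the small terms, we obtain

$$\sup\|w\|_n^2+\int\big([w]_n^2+\|y\|_n^2\big)\lesssim E+I+L^2M. \tag{18}$$

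*(iii) The amplitude and the radiation are damped.* Equations (15) and (18) give

$$\sup\mu^2+LM\lesssim E+LI, \tag{19}$$

so the right side of (18) is $\lesssim E+I$. By (12) and (15), we have $\partial_\xi\widehat W=(B-\gamma L)\widehat W+Lf_2$ with $f_2\in X$ and $\{f_2\}_1\lesssim[w]_3+\|y\|_3+|\mu|$. Hence $L\int\{f_2\}_1^2\lesssim E+LI$. Also

$$\partial_\xi(iB\widehat W,\widehat W)\le-2\gamma L\,(iB\widehat W,\widehat W)+CL\,[\widehat W]_1\{f_2\}_1 .$$

Since (18) bounds $\int[\widehat W]_1^2$, integration yields

$$\sup\|\widehat W\|_1^2+L\int\|\widehat W\|_1^2\lesssim E+LI. \tag{20}$$

*(iv) Dispersion closes the estimates.* For $0\le s\le\tau$, the field $\widehat W(\xi+s)$ differs from $e^{s(B-\gamma L)}\widehat W(\xi)$ by $O(L\int_\xi^{\xi+\tau}\|f_2\|_1)$ in $H^1$. Apply (13) and integrate over $\xi$. Bounding the two end intervals of length $\tau$ by the supremum gives

$$I\lesssim\eta\int\|\widehat W\|_1^2+\tau\sup\|\widehat W\|_1^2+\tau^2L^2\int\|f_2\|_1^2 .$$

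With (20), this becomes $LI\lesssim(\eta+\tau L+\tau^2L^2)(E+LI)$, with a constant independent of $\eta$ and $\tau$. Choose $\eta$ small, and then $L$ small. It follows that $LI\lesssim E$, and (17)–(19) prove (16).

Next we construct the exact soliton. In the rotating frame, seek an even solution $e^{i\Lambda\alpha(\xi)}(\Phi+V)$ with $V=\mu Y+W$. By (11), equations (3) become (14) with $c_0=\alpha_\xi-\mu$, $c_1=c_2=0$ and

$$f=r+\mu r_\omega+\mathcal N(V)-i\alpha_\xi\Lambda V,\qquad \mathcal N(V)=(iaV_1^*V_2,\ iL^{-1}bV_1^2).$$

By (16) and Duhamel's formula from $-\infty$, every even periodic $f$ produces a unique even periodic solution of (14), with

$$\sup\big(\|W\|_4+|\mu|+|\alpha_\xi|\big)\lesssim L^{-3/2}\sup\|f\|_4 .$$

Consider periodic triples $(W,\mu,\alpha_\xi)$ in the ball of radius $L^8$. There $f$ is $O(L^{10})$ and has Lipschitz constant $O(L^7)$. The resulting map is a contraction of the ball. Its fixed point proves part (a), with $\Omega=\omega+\langle\alpha_\xi\rangle$.

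For part (b) we also need $\sup\|xV\|_3\lesssim L^7$. Multiply the equation

$$V_\xi=\mathcal GV+r+\mathcal N(V)-i\alpha_\xi\Lambda(\Phi+V)$$

by $x_\ell=\ell\arctan(x/\ell)$, with $\ell\ge1$, and put $N_j=\sup\|x_\ell V_j\|_3$. The commutator of $x_\ell$ with $\partial_x^2$ is controlled by $\|V\|_4$, uniformly in $\ell$. Periodicity and the two damping rates then give

$$N_1\lesssim L^{-1}(L^8+L^8N_1),\qquad N_2\lesssim L^8+L^8N_1+L^9N_2 .$$

Letting $\ell\to\infty$ proves the bound.

Now work in the frame that also rotates with $\alpha(\xi)$, in which $\Phi^\sharp=\Phi+V$ is periodic. The linearization $\mathcal G^\sharp$ at $\Phi^\sharp$ differs from $\mathcal G$ by a bounded operator of norm $O(L^7)$. The modes $Z_j^\sharp$, formed with $\Phi^\sharp$ in place of $\Phi$, differ from $Z_j$ by $O(L^7)$ in $H^3$. Both $Z_0^\sharp$ and $Z_1^\sharp$ solve the linearized equation. For $d=1/2$ one also has $(\partial_\xi-\mathcal G^\sharp)Z_2^\sharp=2Z_1^\sharp$, so the span of the three modes is invariant. For other $d$, we restrict to even fields and keep only $Z_0^\sharp$.

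Decompose a linearized solution into this span plus $\mu Y+W$, with $\Pi\widehat W=0$. Then $(W,\mu)$ obeys (14) with $\|f\|_3\lesssim L^7(\|W\|_3+|\mu|)$. Apply (16) with a slightly larger exponent than $\chi$. Gronwall's inequality changes the decay rate by only $O(L^{13/2})$, so $(W,\mu)$ still decays faster than $e^{-\chi L\xi}$.

Fix $L$, and let $\mathcal P$ be the nonlinear evolution over $m$ periods. It is smooth on a neighborhood of $\Phi^\sharp(0)$ in $H^3$. For large $m$, its derivative maps any $V_0$ to a combination of the $Z_j^\sharp(0)$, of size $O(\|V_0\|_3)$, plus a remainder of norm at most $\frac12e^{-\chi mL^2}\|V_0\|_3$.

Let $T$ denote the phase, tilt and shift transformations appearing in (8). The map $T\mapsto T\Phi^\sharp(0)$ is differentiable into $H^3$ at the identity, with tangent vectors $Z_j^\sharp(0)$. The operator norm of $T^{-1}$ tends to one there. Hence, for small $V_0$,

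$$\mathcal P(\Phi^\sharp(0)+V_0)=T(\Phi^\sharp(0)+V_0'),\qquad \|V_0'\|_3\le e^{-\chi mL^2}\|V_0\|_3,$$

where the parameters of $T$ are $O(\|V_0\|_3)$.

Equations (3) are phase invariant, and for $d=1/2$ they are Galilean invariant. The flow therefore carries $T$ into another such transformation with the same tilt $k$, and the step can be iterated. The tilts are summable, so the accumulated transformations are uniformly bounded on $H^3$. This proves global existence and (8), and completes the proof of the Theorem.

Averaging alone cannot guarantee robustness of this kind, even in the regime of Ref. 3. Take $\beta$ fixed and $\Gamma_j=R_j(\theta)/L$, and rescale the fields so that $\langle a\rangle=\langle b\rangle=1$. Then

$$u_\xi=iu_{xx}+iau^*v,\qquad v_\xi=idv_{xx}-i\beta v+ibu^2 .$$

The power $N=\|u\|_0^2+\|v\|_0^2$ and the quantity $\Theta=\operatorname{Im}\int u^{*2}v$ satisfy

$$N_\xi=2(b-a)\Theta,\qquad \Theta_\xi=\mathcal K(u,v)-2a\int|uv|^2+b\int|u|^4,$$

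where $\mathcal K$ is a cubic form, continuous on $H^1$ and independent of the map. Let $(Q_1,Q_2)$ be a real soliton of the averaged system, on which $\Theta_\xi=0$. While the beam stays within $H^1$ distance $\delta$ of its phase rotations and shifts,

$$\Theta_\xi=-2(a-1)\int Q_1^2Q_2^2+(b-1)\int Q_1^4+O(\delta).$$

Integrating twice, we find that each period changes the power by

$$2L^2\Big[\kappa\int(Q_1^4-2Q_1^2Q_2^2)+O(\delta)\Big],\qquad \kappa=\Big\langle(b-1)\int_0^\theta(a-1)\Big\rangle. \tag{21}$$

If the leading term is nonzero and $\delta$ is small, every beam leaves the neighborhood within a distance $O(L+\delta/L)$. This happens, for example, with $a=1+\epsilon\cos2\pi\theta$ and $b=1+\epsilon\sin2\pi\theta$, for which $\kappa=\epsilon^2/4\pi$. One may take $d=1/2$ and the explicit $\operatorname{sech}^2$ soliton, which has $Q_1^2=Q_2^2/2$. The square map has $\kappa=0$, so this drift is absent in the case illustrated in Ref. 3. Under conditions (7), a power drift of the same order is what restores the soliton.

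The Theorem has limits. It concerns the cascading regime (2), in which the FF power is of order $1/L$, and it does not settle the ultimate fate of solitons at fixed $\beta$. We have not computed the admissible size of $L$ or the basin radius $\delta_L$. For $d\ne1/2$, stability is proved only for even inputs.

In conclusion, guiding-center quadratic solitons can be exact and asymptotically stable solutions of the periodically amplified equations, with net loss in both bands. The gain map supplies both the nonlinear gain and its saturation, without spectral filtering or a saturable absorber. The selected amplitude and a relaxation rate follow from the explicit function (6), which may be useful in designing lasers with intracavity frequency doubling.
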